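\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}

\begin{document}
\title{A Short Proof of Dynamical Localization\\ for the Random Dimer Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the localization theorem of De Bi\`evre and Germinet
for the random dimer model. Almost surely the spectrum is pure point. On any
compact set free of critical energies, the eigenfunctions are semi-uniformly
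localized at every rate below the minimum of the Lyapunov exponent, and all
moments of the position operator stay bounded in time. Resonances are defined
by one polynomial inequality between the norms of three transfer matrices. As a
result the proof uses no Green function, no Wegner estimate, no estimate on
matrix elements and no iteration over boxes or scales. The one large deviation
bound it needs is proved here by compactness. We quote only the classical
theorems of Furstenberg--Kesten, Furstenberg and Schnol.
\end{abstract}

\section{Introduction}

The random dimer model of Dunlap, Wu and Phillips \cite{DWP} is the operator on
$\ell^2(\Z)$ given by
\begin{equation}
(H_\omega u)(x)=u(x-1)+u(x+1)+V_\omega(x)u(x),\qquad
V_\omega(2k)=V_\omega(2k+1)=v_k .
\label{eq:H}
\end{equation}
The $v_k$, $k\in\Z$, are independent, equal to $-V$ with probability $p$ and to
$V$ with probability $1-p$, where $V>0$ and $0<p<1$. For $V\le1$ the Lyapunov
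exponent vanishes at $E=\pm V$, and the states near these energies produce
transport \cite{DWP,JSS}. De Bi\`evre and Germinet \cite{DG} proved that the
spectrum is nevertheless pure point, and that dynamical localization holds away
from finitely many critical energies.

Their proof obtains a Wegner estimate from Carmona, Klein and Martinelli
\cite{CKM}, runs a multiscale analysis, and concludes with \cite{GD}. Damanik,
Sims and Stolz \cite{DSS} extended this route to random word models. Single-scale
proofs for the Anderson model were later found by Bucaj et al.\ \cite{B1},
Gorodetski and Kleptsyn \cite{GK}, and Jitomirskaya and Zhu \cite{JZ}. Rangamani
\cite{R} adapted the last of these to word models, dimers included.

The simplest argument we know of, and the closest to ours, is that of Macera and
Sodin \cite{MS}, written for independent sites on a strip. It has four parts: a
large deviation theorem, quoted from the theory of random matrices; a
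Wegner-type estimate, which turns it into a bound on the Green function of a
box; the observation that two independent unions of few intervals rarely meet;
and an iteration of the Green function bound along a chain of boxes.

We keep the third part, which is Lemma \ref{lem:poly} below. We remove the
second and the fourth, and give a short proof of what is needed from the first.
A Wegner-type estimate is needed in \cite{MS} because the energy may be close to
an eigenvalue of the box with its Dirichlet boundary conditions. We impose no
boundary conditions. If $L$ and $R$ are the transfer matrices across the two
halves of a box, then every solution is small at the center, compared with its
size at the ends, once $\|RL\|$ is much larger than $\|L\|$ and $\|R\|$
(Lemma \ref{lem:three}). This condition is polynomial in the energy and involves
only norms. The iteration is avoided by comparing a short box around the center
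of an eigenfunction with one long box around the point of observation, which
gives the sharp rate at once. One estimate, Lemma \ref{lem:decay}, then yields
both pure point spectrum and semi-uniform localization.

Several other ingredients have precedents. Excluding pairs of resonant boxes is
the scheme of von Dreifus and Klein \cite{vDK}. Comparing $\|RL\|$ with $\|L\|$
and $\|R\|$ is familiar from the avalanche principle, and \cite{B1,GK} also
start from large deviations for norms, although they continue by longer
arguments. Lemma \ref{lem:ld} is a version of the small-moment argument found in
\cite{CKM}; for another elementary approach see \cite{B1}. Semi-uniform
localization and its use for dynamics come from \cite{dRJLS}, and we sum over
eigenfunctions with a common center as in \cite{JK}. The commutator test for
irreducibility appears in \cite{B2}.

Section \ref{sec:main} states the three theorems of \cite{DG} and proves the
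main one. Section \ref{sec:exc} completes the proofs of the other two by
treating a few exceptional energies.

\section{Theorems and Proof of Localization}
\label{sec:main}

Vectors carry the Euclidean norm and matrices the Hilbert--Schmidt norm. Put
\[
S_X=\begin{pmatrix}X&-1\\1&0\end{pmatrix},\qquad T_X=S_X^2=XS_X-\Id .
\]
To a solution of $H_\omega u=Eu$, not necessarily in $\ell^2(\Z)$, we attach the
vectors $U_k=(u(2k),u(2k-1))^{\top}$. For $a<b$ they satisfy
\[
U_b=M_{a,b}(E)\,U_a,\qquad M_{a,b}(E)=T_{E-v_{b-1}}\cdots T_{E-v_a}.
\]
We write $M_n=M_{0,n}$. By the Furstenberg--Kesten theorem \cite{FK}, for each
$E$ the Lyapunov exponent
\[
\gamma(E)=\lim_{n\to\infty}\frac1{2n}\ln\|M_n(E)\|
\]
exists almost surely and is not random. We set $\gamma(I)=\inf_{E\in I}\gamma(E)$.

\begin{de}
$H_\omega$ is dynamically localized on $I$ if, for every $q>0$ and every
exponentially decaying $\psi$,
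\begin{equation}
\sup_t\big\|\,|X|^{q/2}P_I(H_\omega)e^{-iH_\omega t}\psi\big\|^2<\infty .
\label{eq:dyn}
\end{equation}
Here $X$ is the position operator and $P_I(H_\omega)$ the spectral projection.
\end{de}

\begin{thm}
\label{th:main}
Let $0<V\le1$, $V\ne1/\sqrt2$, and let $\mathcal C=\{-V,V\}$. Then:

\noindent (i) $\gamma(E)=0$ for $E\in\mathcal C$, and $\gamma(E)>0$ for
$E\notin\mathcal C$.

\noindent Moreover, with probability one:

\noindent (ii) $H_\omega$ has pure point spectrum.

\noindent (iii) Let $I$ be any compact set disjoint from $\mathcal C$. Then
$\gamma(I)>0$. For all $\eps>0$ and $0<\gamma<\gamma(I)$ there is
$C=C(\omega,I,\eps,\gamma)$ such that every eigenfunction $\varphi$ with
eigenvalue in $I$ satisfies
\begin{equation}
|\varphi(x)|\le C\,|\varphi(x_\varphi)|\,e^{|x_\varphi|^\eps}
e^{-\gamma|x-x_\varphi|},\qquad x\in\Z,
\label{eq:sule}
\end{equation}
where $x_\varphi$ is any point at which $|\varphi|$ is maximal. In addition,
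$H_\omega$ is dynamically localized on $I$.
\end{thm}

{\em Remark:} For normalized $\varphi$ one has $|\varphi(x_\varphi)|\le1$, and
(\ref{eq:sule}) gives the bound of \cite{DG}. Our $\gamma(E)$ is the exponent
per lattice site, whereas the formula displayed in \cite{DG} divides by the
number of two-step matrices. Since $|x-x_\varphi|$ counts sites, (iii) must be
read with the exponent per site: no eigenfunction decays at a faster rate
\cite{CS}.

\medskip
The remaining values of $V$ are covered by two companion results.

\begin{thm}
\label{th:large}
If $V>1$ and $V\ne\sqrt2$, then (i)--(iii) hold with $\mathcal C=\emptyset$. In
particular one may take $I=\sigma(H_\omega)$.
\end{thm}

\begin{thm}
\label{th:crit}
If $V=1/\sqrt2$, then (i)--(iii) hold with $\mathcal C=\{\pm V,\pm3/\sqrt2\}$.
If $V=\sqrt2$, they hold with $\mathcal C=\{0\}$.
\end{thm}

Besides \cite{FK}, we use the following two classical results.

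\medskip\noindent
{\em Furstenberg's theorem} (\cite[Section 8]{F}, \cite[Part A, Chapter II]{BL}).
Let $Y_1,Y_2,\dots$ be i.i.d.\ in $\SL$ with finitely many values, and let $G$ be
the closed group these values generate. Suppose that $G$ is not compact and
leaves no finite nonempty set of lines invariant. Then
$\Lambda=\lim n^{-1}\ln\|Y_n\cdots Y_1\|$ is positive, and for each $w\ne0$ one
has $n^{-1}\ln\|Y_n\cdots Y_1w\|\to\Lambda$ almost surely.

\medskip\noindent
{\em Schnol's theorem} (\cite[Section 7]{K}). The spectral measures of a
Schr\"odinger operator $H$ on $\ell^2(\Z)$ with bounded potential are carried by
the energies $E$ for which $Hu=Eu$ has a nonzero solution with
$|u(x)|\le C(1+|x|)$.

\medskip\noindent
{\bf Proof of Theorem \ref{th:main}:} Call an energy $E_0$ {\em good} if
$\gamma(E_0)>0$ and if, for every $\delta>0$, there are $C,c>0$ such that
\begin{equation}
\PP\Big(\big|\ln\|M_n(E)\|-2\gamma(E_0)n\big|\ge\delta n\Big)\le Ce^{-cn}
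\label{eq:ld}
\end{equation}
for all $n\ge1$ and all $E$ in a neighborhood of $E_0$. Steps 1--3 show that
(ii) and (iii) hold whenever all energies outside the finite set $\mathcal C$
are good. Steps 4 and 5 verify this and prove (i). All five steps apply to any
$V>0$.

\step{Step 1. Resonances.}

\begin{lem}
\label{lem:three}
For $L,R\in\SL$ and $w\in\C^2$,
\[
\|RL\|\,\|w\|\le\|R\|\,\|L^{-1}w\|+\|L\|\,\|Rw\| .
\]
\end{lem}

\begin{proof}
Let $[a,b]$ be the determinant of the matrix with columns $a,b$. Cramer's rule
reads $[a,b]\,w=[w,b]\,a+[a,w]\,b$. Take $a=R^{-1}e_i$ and $b=Le_j$, where
$e_1,e_2$ is the standard basis. Since $L$ and $R$ preserve determinants,
\[
[e_i,RLe_j]\,w=[L^{-1}w,e_j]\,R^{-1}e_i+[e_i,Rw]\,Le_j .
\]
Take the $\ell^2$ norm over $i$, $j$ and the two coordinates, and use the
triangle inequality and $\|R^{-1}\|=\|R\|$.
\end{proof}

Fix $\gamma>0$. With $L=M_{k-n,k}(E)$ and $R=M_{k,k+n}(E)$, set
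\[
f_{k,n}(E)=\|RL\|^2-e^{4\gamma n}\big(\|L\|^2+\|R\|^2\big).
\]
This is a real polynomial in $E$ of degree at most $8n$, and it depends only on
$v_{k-n},\dots,v_{k+n-1}$. The box of radius $n$ around $k$ is {\em resonant} at
$E$ if $f_{k,n}(E)\le0$. By Lemma \ref{lem:three} with $w=U_k$ and the
Cauchy--Schwarz inequality, every solution at energy $E$ satisfies
\begin{equation}
f_{k,n}(E)>0\quad\Longrightarrow\quad
\|U_k\|\le e^{-2\gamma n}\big(\|U_{k-n}\|^2+\|U_{k+n}\|^2\big)^{1/2}.
\label{eq:nonres}
\end{equation}

Let $\gamma>0$ be rational and let $J$ be a compact interval with rational
endpoints. Call $(J,\gamma)$ {\em admissible} if, for some $C,c>0$,
\[
\PP\big(f_{k,n}(E)\le0\big)\le Ce^{-cn}\qquad(E\in J,\ k\in\Z,\ n\ge1).
\]
If $E_0$ is good and $\gamma<\gamma_0:=\gamma(E_0)$, then $(J,\gamma)$ is
admissible for some $J$ containing $E_0$ in its interior. Indeed, apply
(\ref{eq:ld}) to $RL$, $L$ and $R$ with $\delta=(\gamma_0-\gamma)/2$. Outside an
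event of probability at most $3Ce^{-cn}$,
\[
\frac{\|RL\|^2}{e^{4\gamma n}(\|L\|^2+\|R\|^2)}
\ge\frac{e^{(8\gamma_0-4\delta)n}}{2e^{(4\gamma+4\gamma_0+2\delta)n}}
=\frac12\,e^{(\gamma_0-\gamma)n},
\]
which exceeds $1$ for large $n$.

The passage from one energy to all energies is the observation of Macera and
Sodin \cite[Section 2.3]{MS}.

\begin{lem}
\label{lem:poly}
Let $f,g$ be independent random real polynomials of degree at most $D$, taking
finitely many values, and let $J$ be a compact interval. Suppose that
$\PP(f(E)\le0)\le\eta$ and $\PP(g(E)\le0)\le\eta$ for each $E\in J$. Then
\[
\PP\big(\exists E\in J:\ f(E)\le0\text{ and }g(E)\le0\big)\le(2D+1)\eta .
\]
\end{lem}

\begin{proof}
If such energies exist, the least one is either the left endpoint of $J$, or a
root of one of $f,g$ that is not the zero polynomial. The first case has
probability at most $\eta$. Conditionally on $f\not\equiv0$, there are at most
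$D$ roots of $f$ in $J$, and at each of them $g\le0$ has probability at most
$\eta$. The same holds with $f$ and $g$ exchanged.
\end{proof}

\step{Step 2. Decay away from a center.}

\begin{lem}
\label{lem:decay}
Let $(J,\gamma)$ be admissible. For almost every $\omega$ there is $K<\infty$
with the following property. If $u\ne0$ solves $H_\omega u=Eu$ with $E\in J$,
and if $j\in\Z$ is such that
\begin{equation}
\|U_k\|\le2(1+|k-j|)^2\|U_j\|\qquad\text{for all }k,
\label{eq:center}
\end{equation}
then for all $k$, with $d=|k-j|$,
\begin{equation}
\|U_k\|\le K(1+d)^2\exp\Big(2\gamma\big(\ln^3(1+|j|)+\sqrt d-d\big)\Big)\|U_j\| .
\label{eq:decay}
\end{equation}
\end{lem}

\begin{proof}
For $d=|k-j|\ge2$, put $m=\lfloor\sqrt d\rfloor$ and $n=d-m\ge m$. The
polynomials $f_{j,m}$ and $f_{k,n}$ depend on disjoint sets of dimers. Let
$\mathcal B_{jk}$ be the event that both are nonpositive at some common
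$E\in J$. Lemma \ref{lem:poly} gives
\[
\PP(\mathcal B_{jk})\le(16d+1)\,Ce^{-c\lfloor\sqrt d\rfloor}.
\]
For given $d$, at most $4\exp(d^{1/3})$ pairs $(j,k)$ satisfy
$\ln^3(1+|j|)\le d$. By the Borel--Cantelli lemma there is almost surely a
$d_0\ge2$ such that $\mathcal B_{jk}$ fails whenever $d\ge d_0+\ln^3(1+|j|)$.
Enlarge $d_0$ so that $3(1+m)^2<e^{2\gamma m}$ for $d\ge d_0$.

Suppose $d\ge d_0+\ln^3(1+|j|)$. By (\ref{eq:center}), $U_j\neq0$ and
\[
\big(\|U_{j-m}\|^2+\|U_{j+m}\|^2\big)^{1/2}\le3(1+m)^2\|U_j\|
<e^{2\gamma m}\|U_j\| .
\]
So (\ref{eq:nonres}) forces $f_{j,m}(E)\le0$, and therefore $f_{k,n}(E)>0$. Since
$|k\pm n-j|\le2d$, (\ref{eq:nonres}) and (\ref{eq:center}) now give
\[
\|U_k\|\le3(1+2d)^2e^{-2\gamma(d-\sqrt d)}\|U_j\| .
\]
For the remaining $d$, (\ref{eq:decay}) follows from (\ref{eq:center}) itself.
In both cases $K=12e^{2\gamma d_0}$ suffices.
\end{proof}

\step{Step 3. Proof of (ii) and (iii).}
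Assume that every energy outside $\mathcal C$ is good. There are countably many
admissible pairs, so we may fix $\omega$ for which Lemma \ref{lem:decay} holds
for all of them.

Let $E\notin\mathcal C$ and let $u\ne0$ be a solution with
$|u(x)|\le C(1+|x|)$. Then $(1+|k|)^{-2}\|U_k\|$ attains its maximum at some
$j$. This $j$ satisfies (\ref{eq:center}), because
$1+|k|\le(1+|j|)(1+|k-j|)$. By (\ref{eq:decay}), $u\in\ell^2(\Z)$. Schnol's
theorem now shows that the spectral measures are carried by the eigenvalues
together with $\mathcal C$. This set is countable, which proves (ii).

Next, (\ref{eq:ld}) implies $|\gamma(E)-\gamma(E_0)|\le\delta/2$ near $E_0$. Thus
the Lyapunov exponent is continuous off $\mathcal C$, and $\gamma(I)>0$. Given
$0<\gamma<\gamma(I)$, choose a rational $\gamma'\in(\gamma,\gamma(I))$ and cover
$I$ by finitely many $J$ with $(J,\gamma')$ admissible. Let $u=\varphi$ be an
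eigenfunction with eigenvalue in $I$, and define $j$ by
$x_\varphi\in\{2j-1,2j\}$. For all $k$,
\[
\|U_k\|\le\sqrt2\,|\varphi(x_\varphi)|\le\sqrt2\,\|U_j\|,
\]
so (\ref{eq:decay}) holds with $\gamma'$ in place of $\gamma$. If
$x\in\{2k-1,2k\}$, then $|x-x_\varphi|\le2d+1$. Also
\[
(1+d)^2e^{2\gamma'\sqrt d}\le Ce^{2(\gamma'-\gamma)d},\qquad
2\gamma'\ln^3(1+|j|)\le|x_\varphi|^\eps+C .
\]
This proves (\ref{eq:sule}).

Finally, let $|\psi(x)|\le Ce^{-\theta|x|}$ with $\theta>0$. Use (\ref{eq:sule})
with $\eps=1/2$ and $\gamma<\min(\theta,\gamma(I))$. For a normalized
eigenfunction $\varphi$ with eigenvalue in $I$ and center $x_\varphi=z$, it gives
\[
|\langle\varphi,\psi\rangle|\le C|\varphi(z)|\,e^{\sqrt{|z|}-\gamma|z|},\qquad
\big\|\,|X|^{q/2}\varphi\big\|\le C|\varphi(z)|\,e^{\sqrt{|z|}}(1+|z|)^{q/2}.
\]
Expand in an orthonormal eigenbasis of the range of $P_I(H_\omega)$, with one
center chosen for each basis vector. For all $t$,
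\[
\big\|\,|X|^{q/2}P_I(H_\omega)e^{-iH_\omega t}\psi\big\|
\le C\sum_{z\in\Z}(1+|z|)^{q/2}e^{2\sqrt{|z|}-\gamma|z|}
\sum_{\varphi:\,x_\varphi=z}|\varphi(z)|^2 .
\]
The inner sum is at most $1$ by Bessel's inequality, and (\ref{eq:dyn}) follows.

\step{Step 4. Large deviations.}

\begin{lem}
\label{lem:ld}
Let $Y_1(E),Y_2(E),\dots$ be i.i.d., each chosen among finitely many continuous
$\SL$-valued functions defined near $E_0$. Fix $a\in\R$ and a sign, and for unit
vectors $w\in\R^2$ put
\[
\xi_n(E,w)=\pm\big(\ln\|Y_n(E)\cdots Y_1(E)w\|-an\big).
\]
Suppose that for each $w$, $\liminf_n\xi_n(E_0,w)/n>0$ almost surely. Then there
are $C,c>0$ and a neighborhood $J$ of $E_0$ such that
$\PP(\xi_n(E,w)\le0)\le Ce^{-cn}$ for all $E\in J$, all $w$ and all $n$.
\end{lem}

\begin{proof}
The variables $\xi_n/n$ are uniformly bounded. By Fatou's lemma, each $w$ has an
$\ell\ge1$ with $\E\,\xi_\ell(E_0,w)>0$. This is an open condition on $(E_0,w)$,
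and the unit circle is compact. Hence there are $N$, $\eta>0$ and a compact
neighborhood $J$ of $E_0$ such that each $(E,w)$ with $E\in J$ has an
$\ell=\ell(E,w)\le N$ with $\E\,\xi_\ell(E,w)\ge\eta$. Let $K$ bound all these
$|\xi_\ell|$. Since $e^{-t}\le1-t+t^2$ for $|t|\le1$, a small fixed $s>0$ gives
\[
\E\,e^{-s\xi_\ell(E,w)}\le1-s\eta+s^2K^2=:\theta<1 .
\]
Let $b_n$ be the supremum of $\E\,e^{-s\xi_n(E,w)}$ over $E\in J$ and $w$, with
$b_0=1$. Conditionally on $Y_1,\dots,Y_\ell$, the increment $\xi_n-\xi_\ell$ has
the law of $\xi_{n-\ell}(E,w')$, where $w'$ is the unit vector along
$Y_\ell\cdots Y_1w$. Therefore
\[
b_n\le\theta\max_{1\le\ell\le N}b_{n-\ell}\qquad(n\ge N).
\]
By induction $b_n\le C\theta^{n/N}$, and $\PP(\xi_n\le0)\le b_n$.
\end{proof}

Apply the lemma to $M_n(E)$. Take first the minus sign and
$a=2\gamma(E_0)+\delta/2$. The hypothesis then holds at {\em every} $E_0$, by the
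definition of $\gamma(E_0)$. As $\|M_n\|^2=\|M_ne_1\|^2+\|M_ne_2\|^2$, this
bounds the upper deviations in (\ref{eq:ld}). Now take the plus sign and
$a=2\gamma(E_0)-\delta$. The hypothesis holds if Furstenberg's theorem applies
at $E_0$, and $\|M_n\|\ge\|M_ne_1\|$ bounds the lower deviations. Thus {\em every
energy at which Furstenberg's theorem applies is good}.

\step{Step 5. The Lyapunov exponent.}
Put $\alpha=E-V$, $\beta=E+V$, $A=T_\alpha$ and $B=T_\beta$.

If $E=\pm V$, one of $A,B$ is $-\Id$. The other is $T_{2E}$; let
$r\in\{p,1-p\}$ be its probability and $\rho$ its spectral radius. The law of
large numbers gives
\begin{equation}
2\gamma(E)=r\ln\rho .
\label{eq:pmV}
\end{equation}
Since $\tr T_{2E}=4V^2-2$, this is zero for $V\le1$ and positive for $V>1$.

Let now $E\ne\pm V$. From $T_X=XS_X-\Id$ we get
\[
AB-BA=\alpha\beta(\beta-\alpha)\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
which is invertible. So $A$ and $B$ have no common eigenvector. The closed group
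$G$ they generate is not abelian, hence not compact, because compact subgroups
of $\SL$ are conjugate to groups of rotations.

Suppose that $G$ preserves a finite nonempty set of lines. With three or more
lines, the subgroup fixing each of them would have finite index and lie in
$\{\pm\Id\}$, making $G$ finite. So there are exactly two lines. As $A$ and $B$
do not both fix them, two of the matrices $A,B,AB$ exchange them, and those two
have trace zero. We have
\[
\tr A=\alpha^2-2,\qquad\tr B=\beta^2-2,\qquad
\tr AB=\alpha\beta(\alpha\beta-2)-\alpha^2-\beta^2+2 .
\]
When $\alpha^2=2$ the last trace is $\beta(\beta-2\alpha)$, and symmetrically
when $\beta^2=2$. Since $\beta-\alpha=2V>0$, only three cases remain:
\begin{itemize}
\item[a)] $\alpha^2=\beta^2=2$, that is, $V=\sqrt2$ and $E=0$;
\item[b)] $\alpha^2=2$ and $\beta=2\alpha$, that is, $V=1/\sqrt2$ and $E=3/\sqrt2$;
\item[c)] $\beta^2=2$ and $\alpha=2\beta$, that is, $V=1/\sqrt2$ and $E=-3/\sqrt2$.
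\end{itemize}
Outside these cases Furstenberg's theorem applies, so $E$ is good. None of them
occurs under the hypotheses of Theorem \ref{th:main}, which is therefore
proved. \hfill$\Box$

\section{Exceptional cases}
\label{sec:exc}

By the previous section, Theorems \ref{th:large} and \ref{th:crit} reduce to two
facts: the energies $\pm V$ are good when $V>1$, and $\gamma(E)=0$ in cases
a)--c).

\medskip\noindent
{\bf Proof of Theorem \ref{th:large}:} Let $V>1$ and $E_0=\pm V$. Here
$\gamma(E_0)>0$ by (\ref{eq:pmV}), but $G$ is reducible and one fixed direction
is contracted. Step 4 therefore bounds only the upper deviations. Uniform large
deviations near reducible cocycles are studied in general in \cite{DK}. In our
case a rescaling, similar to one used by Derrida and Hilhorst \cite{DH}, lets us
apply Lemma \ref{lem:ld} again.

Write $E=E_0+t$ with $t$ small. The two transfer matrices are $T_{2E_0+t}$,
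which has probability $r$, and $T_t=-\Id+tS_t$. The first is hyperbolic. In an
eigenbasis depending continuously on $t$ it is $\diag(\rho_t,\rho_t^{-1})$, with
$\rho_t>1$ and $\rho_0=\rho$. Let $(\kappa_{ij}(t))$ be the matrix of $S_t$ in
this basis. Since $S_0$ has no real eigenvector, $b:=-\kappa_{12}(0)\ne0$.
Conjugating by $D_t=\diag(1,t)$ turns the two matrices into
\[
\begin{pmatrix}\rho_t&0\\0&\rho_t^{-1}\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}-1+t\kappa_{11}&\kappa_{12}\\t^2\kappa_{21}&-1+t\kappa_{22}\end{pmatrix}.
\]
Both extend continuously to $t=0$, where the second becomes
$-\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Let $\Phi_n(t)$ be
the product of the first $n$ rescaled matrices, and let $N_n$ be the number of
factors of the first kind in it.

For a unit vector $w=(x,y)^\top$, induction shows that the first coordinate of
$\Phi_n(0)w$ is $\pm\rho^{N_n}(x+byZ_n)$. Here $Z_n$ is the sum of $\rho^{-2N_i}$
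over those $i\le n$ for which the $i$th factor is of the second kind. Thus $Z_n$
increases to
\[
Z=\sum_{m\ge0}\tau_m\,\rho^{-2m},
\]
where $\tau_m$ counts the factors of the second kind between the $m$th and
$(m+1)$th factors of the first kind. The $\tau_m$ are i.i.d.\ geometric
variables, so $Z<\infty$ almost surely. Moreover $Z$ has no atoms. Indeed,
\[
\PP(Z=z)=\sum_{i\ge0}\PP(\tau_0=i)\,\PP\big(Z=\rho^2(z-i)\big),
\]
so an atom of maximal mass would produce infinitely many atoms of that mass.

It follows that $x+byZ\ne0$ almost surely, and hence
\[
\liminf_n\frac1n\ln\|\Phi_n(0)w\|\ge r\ln\rho=2\gamma(E_0).
\]
Lemma \ref{lem:ld} thus applies to $\Phi_n$, with the plus sign and
$a=2\gamma(E_0)-\delta/2$. If $\widetilde M_n$ denotes $M_n(E_0+t)$ written in
the eigenbasis, then $\Phi_n(t)e_1=D_t\widetilde M_ne_1$, including at $t=0$.
So $\|\Phi_n(t)e_1\|\le C\|M_n(E_0+t)\|$ for small $t$, with $C$ independent of
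$n$ and $t$. This bounds the lower deviations in (\ref{eq:ld}), and $E_0$ is
good. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{th:crit}:} The preceding proof covers $E_0=\pm V$ for
$V=\sqrt2$ as well. It remains to show that $\gamma(E)=0$ in cases a)--c).

Let $(g_1,g_2)$ be $(A,B)$, $(A,AB)$ or $(B,BA)$ respectively. These two matrices
generate $G$ and have trace zero, so $g_1^2=g_2^2=-\Id$. In each case
$|\tr g_1g_2|=6$, so $g_1g_2$ has two real eigenlines. Since
$g_1(g_1g_2)g_1^{-1}=(g_1g_2)^{-1}$, the matrix $g_1$ exchanges these lines.
Hence $A$ and $B$ permute them, and at least one of $A,B$ exchanges them.

Let $w_1,w_2$ be unit vectors on the two lines. For $g\in\{A,B\}$ put
$h(g,i)=\ln\|gw_i\|$. Then $h(g,1)+h(g,2)=\ln|\det g|=0$. Fix $i_0\in\{1,2\}$,
and let $i_k$ be the index of the line containing $M_kw_{i_0}$. We have
\[
\ln\|M_nw_{i_0}\|=\sum_{k=0}^{n-1}h(T_{E-v_k},i_k).
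\]
The pairs $(v_k,i_k)$ form an irreducible Markov chain on four states. Its
stationary law is the product of the law of $v_0$ and the uniform law on
$\{1,2\}$, under which the summand has mean zero. By the law of large numbers
for finite Markov chains, $n^{-1}\ln\|M_nw_{i_0}\|\to0$ almost surely. This
holds for both values of $i_0$, so $\gamma(E)=0$. \hfill$\Box$

\medskip
{\em Remark:} The argument gives no bound on the dynamics in an interval
containing a critical energy. In particular it does not decide the suggestion of
\cite{DG} that dynamical localization persists across the energies in
cases a)--c).

\end{document}
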